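# A short proof of the Bonk–Meyer invariant curve theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk and Meyer proved that every sufficiently high iterate of an expanding Thurston map has an invariant Jordan curve through the postcritical set, in any prescribed isotopy class. We give a short proof in full generality; the map need not be rational and may have periodic critical points. The proof uses no visual metric, quotient sphere, subdivision rule or conjugacy theorem. The curve is a uniform limit of embeddings of a circle, and one elementary lemma gives both the convergence and the injectivity of the limit.

## 1. Introduction

A *Thurston map* is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least 2 whose postcritical set
$$P=\{f^n(c): n\ge 1,\ c \text{ a critical point of } f\}$$
is finite. Thus $f(P)\subset P$, and $P$ contains the critical values of every iterate of $f$.

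Let $C\supset P$ be a Jordan curve. The *$n$-tiles* are the closures of the components of $S^2\setminus f^{-n}(C)$. We write $\mu_n=\mu_n(C)$ for their largest diameter. The map is *expanding* if $\mu_n(C_0)\to0$ for some Jordan curve $C_0\supset P$. By compactness, this does not depend on the metric chosen on $S^2$. All isotopies below are isotopies of $S^2$.

**Theorem A** (Bonk–Meyer [BM, Theorem 15.1]). *Let $f$ be an expanding Thurston map and let $C\supset P$ be a Jordan curve. For every sufficiently large $n$ there is a Jordan curve $\widetilde C$, isotopic to $C$ rel $P$, with $f^n(\widetilde C)\subset\widetilde C$.*

### Previous proofs

The proof in [BM] has three stages.

1. It isotopes $C$ into $f^{-n}(C)$. This gives a map equivalent to $f^n$ that has an invariant curve and is "combinatorially expanding" (§11.3 and §15.1).
2. It makes that map expanding. This requires growth estimates for chains of tiles, a quotient of the sphere, Moore's theorem, and an analysis of the cells in the quotient (§12.1, §13.1 and Chapter 14).
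3. It conjugates the new map to $f^n$, using visual metrics, and transports the curve back (Chapter 8 and §11.1).

This is the only proof of Theorem A in this generality that I know. It is the proof adapted in [GHMZ], and recent work such as [AHLZ] quotes the theorem from [BM].

Cannon, Floyd and Parry [CFP] independently treated rational maps without periodic critical points. Their proof has the same three stages. It relies on their theory of finite subdivision rules for the second stage and on expansion complexes for the third.

Invariant graphs have also been constructed in other settings: by Farrell and Jones [FJ] for expanding local diffeomorphisms of surfaces, and by Rees [R] and Cui, Gao and Zeng [CGZ] for classes of rational maps with nonempty Fatou set. In particular, [CGZ] shows directly that iterated lifts of a graph converge to a graph. These results use a smooth or conformal structure and do not include Theorem A.

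### What is new

We remove stages 2 and 3. Instead of building an expanding model on the sphere, we build one on the circle $C$, where it amounts to choosing a constant-speed parametrization. Lemma 3 then shows that the iterated lifts of $C$ stay near $C$, that they converge, and that their limit is injective. No rate of decay of $\mu_n$ is needed.

The sequence of lifted curves is the one in [BM, §15.2]. There its limit is recognized as a Jordan curve only by comparison with the invariant curve that stages 2 and 3 have already produced.

The elementary facts in Section 2 are found in [BM, Chapters 5 and 6], and the idea of Lemma 2 comes from stage 1 of [BM] and [CFP]. We prove them here, so no result of those works is assumed. The argument also gives an explicit version of Theorem A, stated as Theorem B below.

### Classical results used

Besides elementary covering space theory, we use three textbook facts.

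* **Schoenflies' theorem** [M]. Every embedding of the equator into $S^2$ extends to a homeomorphism of $S^2$.
* **Menger's theorem, fan form** [D, §3.3]. Suppose a finite connected graph stays connected after deleting any one vertex. Then for any distinct vertices $u,p,w$ there is a simple path from $u$ to $w$ through $p$.
* **Homotopy implies isotopy** (Baer, Epstein; see [E] and the injectivity part of [FM, Theorem 8.8]). Let $P\subset S^2$ be finite with $\#P\ge3$. A homeomorphism of $S^2$ that fixes $P$ pointwise and induces the identity on $\pi_1(S^2\setminus P)$ is isotopic to the identity rel $P$.

## 2. Preliminaries

Throughout, $f$ is an expanding Thurston map and $C\supset P$ is a Jordan curve. Put
$$m=\#P,\qquad V_n=f^{-n}(P),\qquad \Gamma_n=f^{-n}(C).$$
Then $P=V_0\subset V_1\subset\cdots$, and $f^n\colon S^2\setminus V_n\to S^2\setminus P$ is a finite covering with connected total space. In particular $S^2\setminus P$ is not simply connected, so $m\ge2$.

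We use the fact that a connected finite covering of a punctured disk is equivalent to $z\mapsto z^d$.

**Tiles.** The points of $P$ cut $C$ into $m$ closed arcs, the *0-edges*. If $X$ is a 0-tile, then $X\setminus P$ is simply connected, so the inverse branches of $f^n$ are defined on it. By the local form $z\mapsto z^d$, they extend continuously to $X$. This gives the following picture.

* The set $\Gamma_n$ is a finite graph with vertex set $V_n$. We call its closed edges *$n$-edges*.
* The map $f^n$ sends each $n$-edge homeomorphically onto a 0-edge, and each $n$-tile homeomorphically onto a 0-tile.
* The boundary of an $n$-tile is a cycle of $m$ edges, and every $n$-edge lies in such a cycle.
* The $n$-tiles containing a given point can be listed so that consecutive ones share an edge.

If $m=2$, then $S^2\setminus V_n$ is a finite cover of an annulus, so $\#V_n=2$ and $V_n=P$. Every $n$-tile, for any choice of curve, would then contain $P$, which contradicts expansion. Hence $m\ge3$.

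**Flowers.** For $p\in P$, let $W_p$ be the complement in $S^2$ of the 0-edges not containing $p$. It is an open disk with $W_p\cap P=\{p\}$, and these disks cover $S^2$.

Each component of $f^{-n}(W_p)$ maps to $W_p$ like $z\mapsto z^d$, so it contains exactly one point $v$ of $V_n$. We denote this component by $W_n(v)$ and, following [BM], call it a *flower*. Distinct components are disjoint, so
$$W_n(v)\cap W_n(v')=\emptyset\quad\text{if } v\ne v' \text{ and } f^n(v)=f^n(v').\tag{1}$$

Let $X$ be an $n$-tile meeting $W_n(v)$. The set $X\cap f^{-n}(W_p)$ is homeomorphic to $f^n(X)\cap W_p$. It is therefore connected, and so lies in $W_n(v)$. It also contains a preimage of $p$, which must be $v$. Thus $v\in X$, and
$$d(x,v)\le\mu_n\quad\text{for all }x\in W_n(v).\tag{2}$$

**Tiles shrink for every curve $C$.** Let $C_0$ be a curve with $\mu_n(C_0)\to0$. For some $M$, each 0-tile of $C$ is a union of $M$ compact connected sets, each contained in one of the disks $W_p$ defined by $C_0$.

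An $n$-tile of $C$ is then a connected union of $M$ compact sets, each contained in a flower of level $n$ for $C_0$. By (2),
$$\mu_n(C)\le 2M\mu_n(C_0)\longrightarrow0.\tag{3}$$

**Lifting isotopies.** Let $F$ be an iterate of $f$ and let $Q\supset P$ be finite.

> **(L)** If a homeomorphism $h$ is isotopic to the identity rel $Q$, then there is a homeomorphism $\tilde h$, isotopic to the identity rel $F^{-1}(Q)$, with $F\circ\tilde h=h\circ F$.

To see this, let $H_t$ be an isotopy rel $Q$ from the identity to $h$. On $S^2\setminus F^{-1}(Q)$, lift the homotopy $H_t\circ F$ to a homotopy $\tilde H_t$ starting at the identity. Extend it by the identity on $F^{-1}(Q)$.

The extension is continuous. Indeed, if $x$ is near $v\in F^{-1}(Q)$, then the path $t\mapsto H_t(F(x))$ stays in a small disk about $F(v)$, so its lift stays in a small disk about $v$. Path lifting maps the fibre over $y\notin Q$ bijectively onto the fibre over $H_t(y)$. So each $\tilde H_t$ is a continuous bijection of $S^2$, hence a homeomorphism. Take $\tilde h=\tilde H_1$.

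**Normalization.** By Schoenflies' theorem we may assume that $S^2$ is a round sphere, that $C$ is its equator, and that the points of $P$ are equally spaced. We use the geodesic distance $d$, scaled so that **every 0-edge has length 1**. Then
$$\{x:d(x,p)<1\}\subset W_p\qquad(p\in P).\tag{4}$$
Since $m\geq 3$, the length of a subarc of a 0-edge equals the distance between its endpoints.

For a continuous map $\varphi\colon C\to S^2$, put
$$\|\varphi\|=\max_{x\in C}d(\varphi(x),x).$$

In view of (3), Theorem A follows from the next statement, with $\widetilde C=\gamma(C)$.

**Theorem B.** *In this normalization, suppose $\mu_n\le 1/50$. Then there are an embedding $\gamma\colon C\to S^2$ and a continuous piecewise linear map $g\colon C\to C$, with all slopes of absolute value at least 5, such that*
$$f^n\circ\gamma=\gamma\circ g\qquad\text{and}\qquad\|\gamma\|\le7\mu_n.$$
*Moreover, $\gamma$ extends to a homeomorphism of $S^2$ isotopic to the identity rel $P$.*

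## 3. Curves near the equator

**Lemma 1.** *An embedding $\alpha\colon C\to S^2$ that fixes $P$ pointwise and satisfies $\|\alpha\|\le1/7$ extends to a homeomorphism isotopic to the identity rel $P$.*

*Proof.* The poles $z_\pm$ are at distance $m/4\ge3/4$ from $C$. The geodesic homotopy from the inclusion of $C$ to $\alpha$ therefore avoids them, so $\alpha(C)$ separates them. Extend $\alpha$ to a homeomorphism $h$ of $S^2$. After precomposing $h$ with a homeomorphism that is the identity on $C$, we may assume that $h$ fixes both poles.

For a 0-edge $e$, let $\sigma_e$ be the meridian from $z_+$ to $z_-$ through the midpoint of $e$. Let $A_e$ be the union of the other 0-edges. This is an arc containing $P$, at distance at least $1/2$ from $\sigma_e$. Hence $h(A_e)$ misses $\sigma_e$.

The paths $\sigma_e$ and $h^{-1}\circ\sigma_e$ thus both lie in the disk $S^2\setminus A_e$. So they are homotopic in $S^2\setminus P$ with fixed endpoints. The loops obtained by going down one such meridian and up another generate $\pi_1(S^2\setminus P,z_+)$. Hence $h$ induces the identity on this group, and is isotopic to the identity rel $P$. ∎

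**Lemma 2.** *If $\mu:=\mu_n\le1/50$, there is an embedding $\alpha\colon C\to\Gamma_n$ that fixes $P$ pointwise, satisfies $\|\alpha\|\le5\mu$, and for which $g=f^n\circ\alpha\colon C\to C$ is piecewise linear with all slopes of absolute value at least 5.*

*Proof.* For an arc $I\subset C$, let $G(I)\subset\Gamma_n$ be the union of the boundaries of the $n$-tiles that meet $I$. Among these tiles, consider the equivalence relation generated by sharing an edge. The tiles containing a point $x\in I$ lie in one class, and this class is locally constant in $x$. Since $I$ is connected, there is only one class.

Each tile boundary is a cycle, and two cycles sharing an edge share two vertices. Therefore $G(I)$ is connected and stays connected after deleting any one vertex.

Choose an integer $q$ such that $s=1/(2q)$ satisfies $2\mu<s\le3\mu$. Cut $C$ into consecutive closed arcs $I_j$ of length $s$, indexed modulo $2qm$, so that each point of $P$ is the midpoint of an arc of odd index. The graph $G_j=G(I_j)$ lies within distance $\mu$ of $I_j$. Consequently:

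* for $i\neq j$, the graphs $G_i$ and $G_j$ meet exactly when $i$ and $j$ are consecutive;
* a point of $P\cap I_j$ is a vertex of $G_j$ and lies in no other $G_i$.

For even $j$, let $\beta_j$ be an edge path in $G_j$ from $G_{j-1}$ to $G_{j+1}$ with the fewest edges. It is simple, and it meets $G_{j-1}$ only at its first point and $G_{j+1}$ only at its last point.

For odd $j$, the last point of $\beta_{j-1}$ and the first point of $\beta_{j+1}$ are distinct vertices of $G_j$, and neither is in $P$. Join them by a simple edge path $\beta_j$ in $G_j$. If $I_j$ contains a point $p\in P$, use Menger's theorem to choose $\beta_j$ through $p$.

Consecutive paths $\beta_j$ meet only at their common endpoint, and nonconsecutive ones are disjoint. Map each $I_j$ homeomorphically onto $\beta_j$, respecting directions and fixing $P$. This gives an embedding $\alpha_0\colon C\to\Gamma_n$ with
$$\|\alpha_0\|\le s+\mu\le4\mu.$$

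The set $\alpha_0^{-1}(V_n)\supset P$ cuts $C$ into arcs $J$, each contained in a 0-edge and mapped by $\alpha_0$ onto an $n$-edge. The endpoints of $J$ are at distance at most $4\mu+\mu+4\mu<1/5$, so $J$ has length less than $1/5$.

On each $J$, reparametrize $\alpha_0$, keeping its values at the endpoints, so that its composition with $f^n$ has constant speed. That composition covers a 0-edge, so the speed is at least 5. The resulting embedding $\alpha$ differs from $\alpha_0$ by at most $\mu$ at every point. ∎

## 4. The key lemma

The next lemma says that a lift of a small perturbation of $C$ can identify two points only if they lie on adjacent edges. The permitted size of the perturbation does not depend on the level $r$.

**Lemma 3.** *Let $K$ be a union of $r$-edges. Let $\varphi\colon C\to S^2$ and $\psi\colon K\to S^2$ be continuous maps such that*
$$\|\varphi\|\le 1/7,\qquad \psi=\mathrm{id}\ \text{ on }K\cap V_r,\qquad f^r\circ\psi=\varphi\circ f^r\ \text{ on }K.$$

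*(a) We have $d(\psi(a),a)\le2\mu_r$ for all $a\in K$.*

*(b) If $a$ and $b$ lie on $r$-edges $e$ and $e'$ of $K$, respectively, and $\psi(a)=\psi(b)$, then $e$ and $e'$ have a common endpoint.*

*Proof.* We first show the following.

> $(*)$ If $a$ lies on an $r$-edge $e\subset K$ and $p\in P$ satisfies $d(f^r(a),p)<6/7$, then $e$ has an endpoint $v$ with $f^r(v)=p$ and $\psi(a)\in W_r(v)$.

The 0-edge $f^r(e)$ is at distance less than 1 from $p$, so $p$ is one of its endpoints. Let $v$ be the corresponding endpoint of $e$, and let $A\subset e$ be the subarc from $v$ to $a$.

All points of $f^r(A)$ are at distance less than $6/7$ from $p$. Since $\|\varphi\|\le1/7$, (4) gives
$$f^r(\psi(A))=\varphi(f^r(A))\subset W_p.$$
The set $\psi(A)$ is connected and contains $\psi(v)=v$. Hence it lies in $W_r(v)$, which proves $(*)$.

Now, given $a\in e$, choose $p\in P$ with $d(f^r(a),p)\le1/2$, and take $v$ from $(*)$.

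(a) We have $d(a,v)\le\mu_r$, and $d(\psi(a),v)\le\mu_r$ by (2).

(b) From $\psi(a)=\psi(b)$ we get $\varphi(f^r(a))=\varphi(f^r(b))$. Hence $d(f^r(a),f^r(b))\le2/7$, and
$$d(f^r(b),p)\le\tfrac12+\tfrac27<\tfrac67.$$
So $(*)$ applies to $b$ with the same point $p$. It gives an endpoint $v'$ of $e'$ with $f^r(v')=p$ and $\psi(b)\in W_r(v')$. The flowers $W_r(v)$ and $W_r(v')$ share the point $\psi(a)$, so $v=v'$ by (1). ∎

## 5. Proof of Theorem B

Put $F=f^n$ and $\mu=\mu_n$, so that $7\mu\le1/7$. Take $\alpha$ and $g=F\circ\alpha$ from Lemma 2. By Lemma 1, $\alpha$ extends to a homeomorphism $h_0$ isotopic to the identity rel $P$. Repeated use of (L) gives homeomorphisms $h_k$, isotopic to the identity rel $V_{nk}$, with
$$F\circ h_{k+1}=h_k\circ F.$$

For $k,j\ge0$ define
$$\psi_{k,j}=h_{k+j-1}\circ\cdots\circ h_k\quad(\psi_{k,0}=\mathrm{id}),\qquad \gamma_j=\psi_{0,j}|_C.$$
Each $\gamma_j$ is an embedding that fixes $P$ pointwise, and $\gamma_1=\alpha$. From the definitions,
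$$\gamma_{k+j}=\psi_{k,j}\circ\gamma_k,\tag{5}$$
$$\psi_{k,j}=\mathrm{id}\ \text{ on }V_{nk},\qquad F^k\circ\psi_{k,j}=\gamma_j\circ F^k\ \text{ on }\Gamma_{nk}.\tag{6}$$

Taking $k=1$ gives the first of the following identities, and the second follows from it by induction:
$$F\circ\gamma_{j+1}=\gamma_j\circ g,\qquad F^k\circ\gamma_k=g^k.\tag{7}$$
In particular, $K_k=\gamma_k(C)$ is a Jordan curve in the graph $\Gamma_{nk}$. It is therefore a union of $nk$-edges.

**Step 1. We have $\|\gamma_j\|\le7\mu$ for all $j$.**

This is clear for $j=0$. Suppose it holds for $j$. By (6), Lemma 3(a) applies with $r=n$ and $\varphi=\gamma_j$. It shows that $\psi_{1,j}$ moves points of $K_1$ by at most $2\mu$. Since $\gamma_{j+1}=\psi_{1,j}\circ\alpha$, we get
$$\|\gamma_{j+1}\|\le2\mu+\|\alpha\|\le7\mu.$$

**Step 2. The maps $\gamma_j$ converge uniformly.**

By Step 1 and (6), Lemma 3(a) applies to $\psi_{k,j}$ on $K_k$, with $r=nk$ and $\varphi=\gamma_j$. Together with (5), it gives
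$$d(\gamma_{k+j}(x),\gamma_k(x))\le2\mu_{nk}\qquad(x\in C,\ j\ge0).$$
The right side tends to 0 as $k\to\infty$, by (3). So $\gamma_j$ converges uniformly to a continuous map $\gamma\colon C\to S^2$. This map fixes $P$ pointwise and satisfies $\|\gamma\|\le7\mu$. By (7), it also satisfies $F\circ\gamma=\gamma\circ g$.

**Step 3. The map $\gamma$ is injective.**

Suppose $\gamma(x)=\gamma(y)$, and fix $k\geq 1$. By (5), the map
$$\psi=\gamma\circ\gamma_k^{-1}\colon K_k\to S^2$$
is the limit of $\psi_{k,j}|_{K_k}$ as $j\to\infty$. Passing to the limit in (6), we see that $\psi$ and $\varphi=\gamma$ satisfy the hypotheses of Lemma 3 with $r=nk$.

Choose $nk$-edges $e\ni\gamma_k(x)$ and $e'\ni\gamma_k(y)$ of $K_k$. Since $\psi(\gamma_k(x))=\psi(\gamma_k(y))$, Lemma 3(b) shows that $e$ and $e'$ meet. Hence the arcs $\gamma_k^{-1}(e)\ni x$ and $\gamma_k^{-1}(e')\ni y$ meet.

By (7), $g^k$ maps each of these arcs homeomorphically onto a 0-edge, which has length 1. All slopes of $g^k$ have absolute value at least $5^k$, so each arc has length at most $5^{-k}$. Therefore
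$$d(x,y)\le2\cdot5^{-k}.$$
Since $k$ was arbitrary, $x=y$.

**Step 4. The isotopy class.**

We now know that $\gamma$ is an embedding, fixes $P$ pointwise, and satisfies $\|\gamma\|\le1/7$. By Lemma 1 it extends to a homeomorphism isotopic to the identity rel $P$. This proves Theorem B.

Finally, $\widetilde C=\gamma(C)$ is a Jordan curve isotopic to $C$ rel $P$, and
$$f^n(\widetilde C)=\gamma(g(C))\subset\widetilde C.$$
By (3), the hypothesis $\mu_n\le1/50$ holds for every sufficiently large $n$. This proves Theorem A. ∎
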